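\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\bf 1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{The multi-dimensional Burgers equation with integrable data: an elementary proof of dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of D.~Serre's theorem on the multi-dimensional Burgers equation with integrable data: the semi-group solution is an entropy solution, decays algebraically, and obeys a Strichartz-like inequality. Earlier proofs go through optimal transport or velocity averaging. This one needs only Kruzhkov's theory and the Newtonian potential of a set.

The estimates all come from one bound on the space-time volume of the super-level sets. It also yields the known $L^\infty$ decay, and a stronger Strichartz inequality that involves a single norm of the data.
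\end{abstract}

\paragraph{Notations.} We write $x=(t,y)\in\R\times\R^n$ and $d=n+1$. The operators $\nabla$ and ${\rm div}$ act in all $d$ variables. The $L^p$-norm is $\|\cdot\|_p$, the Lebesgue measure of a set $A$ is $|A|$, and $s_+=\max(s,0)$. Matrices carry the Euclidean scalar product $T:U=\sum T_{ij}U_{ij}$. Non-negative test functions form the set ${\cal D}^+$. The symbol $c_d$ stands for a positive constant, depending on $d$ alone, whose value may change between occurrences.

\section{Introduction}

We are concerned with the Cauchy problem
\begin{equation}\label{eq:cl}
\partial_tu+{\rm div}_yf(u)=0\quad\hbox{in }(0,\infty)\times\R^n,\qquad u(0,\cdot)=u_0,
\end{equation}
where $f:\R\to\R^n$ is smooth. To a convex function $\eta$, with flux $q$ given by $q'=\eta'f'$, is attached the inequality
\begin{equation}\label{eq:ent}
\int_0^\infty\!\!\int_{\R^n}(\eta(u),q(u))\cdot\nabla\phi\,dy\,dt+\int_{\R^n}\eta(u_0)\,\phi(0,y)\,dy\ge0,\qquad\forall\phi\in{\cal D}^+(\R^d).
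\end{equation}
One calls $u$ an {\em entropy solution} if $u$ and $f(u)$ belong to $L^1_{\rm loc}([0,\infty)\times\R^n)$, and if (\ref{eq:ent}) holds for $\eta(s)=\pm s$ (this is the weak formulation) and for every $\eta(s)=|s-a|$, $a\in\R$.

For bounded data, S.~Kruzhkov \cite{Kru} constructed a unique bounded entropy solution $u(t)=S_tu_0$, continuous in time with values in $L^1_{\rm loc}$. It satisfies (\ref{eq:ent}) for all convex $\eta$. The operators $S_t$ form a semi-group, and
\begin{equation}\label{eq:contr}
\int_{\R^n}(S_tu_0-S_tv_0)_+\,dy\le\int_{\R^n}(u_0-v_0)_+\,dy.
\end{equation}
They thus preserve order and contract the $L^1$-distance, and they extend by density to $L^1(\R^n)$ with the same properties. We take these classical facts for granted.

\bigskip

Whether the extension still produces entropy solutions is a question that goes back to M.~Crandall \cite{Cra}: nothing in (\ref{eq:contr}) makes $f(u)$ locally integrable. D.~Serre \cite{Ser} addressed it for the multi-dimensional Burgers equation by means of dispersive estimates. Our purpose is to prove his theorem by simpler means.

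We keep his idea of arranging $d$ entropy-flux pairs as the rows of a tensor, but we choose other entropies, namely truncations of $u$ between two levels $\ell$ and $\ell+h$. The tensor is then zero where $u\le\ell$, and a {\em constant} invertible matrix where $u>\ell+h$. Were it not for the layer in between, a bound on its divergence would be a bound on the perimeter of $\{u>\ell+h\}$, and the isoperimetric inequality would control the volume of this set. The proof of that inequality by the Newtonian potential tolerates the layer, at the cost of an error proportional to its volume. The error can then be absorbed.

\paragraph{Outline of the article.} Section \ref{s:Bur} reviews the earlier proofs, and states the theorem together with the level-set estimate (\ref{eq:level}) behind it. This estimate is established in Section \ref{s:level}. The theorem is deduced in Section \ref{s:thm}.

\section{The multi-d Burgers equation}\label{s:Bur}

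From now on, the conservation law is
\begin{equation}\label{eq:Bur}
{\rm div}\,F(u)=0,\qquad F(s)=(s,f(s))=\left(s,\frac{s^2}2,\ldots,\frac{s^d}d\right).
\end{equation}
Two routes to its dispersive estimates are known to us when $n\ge2$.
\begin{itemize}
\item Serre \cite{Ser} applies Compensated Integrability \cite{DPT,CI} to the positive tensor $\int_0^uF'\otimes F'\,ds$. This tool is a determinantal inequality, whose proof rests on optimal transport and the Monge--Amp\`ere equation. A scaling argument then gives (\ref{eq:Str}) below, and a differential inequality gives (\ref{eq:decay}). Serre and L.~Silvestre \cite{SS} add an iteration of De Giorgi's type and reach $L^\infty$.
\item Silvestre \cite{Sil2} derives the $L^\infty$ decay, hence (\ref{eq:decay}), by compounding over dyadic time intervals an estimate from \cite{Sil1}. The latter comes from the kinetic formulation and the averaging lemmas of \cite{LPT}, through a localized De Giorgi iteration. The inequality (\ref{eq:Str}) is not treated in \cite{Sil2}.
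\end{itemize}

None of these results is used below. We prove Theorem 2.1 of \cite{Ser} in the following form.

\begin{thm}[Multi-d Burgers equation.]\label{th:main}
Let $u_0\in L^1(\R^n)$ and $u(t,y)=(S_tu_0)(y)$.
\begin{enumerate}
\item For every $t>0$,
\begin{equation}\label{eq:sup}
\|u(t)\|_\infty\le c_d\left(t^{-n}\|u_0\|_1\right)^\mu,\qquad\mu=\frac2{d^2-d+2}\,,
\end{equation}
and
\begin{equation}\label{eq:decay}
\|u(t)\|_{\frac{d^2}{d-1}}\le c_d\,t^{-\delta}\|u_0\|_1^\gamma,
\end{equation}
with
$$\gamma=\frac{d^2+1}{d(d^2-d+2)}\,,\qquad\delta=2\,\frac{(d-1)(d^2-d+1)}{d^2(d^2-d+2)}<1.$$
\item Every power $u^k$, $k=1,2,\ldots$, is locally integrable in $(0,\infty)\times\R^n$. It is so in $[0,\infty)\times\R^n$ when $k\le d$, and also when $k=d+1$ if $u_0\in L^1\cap L^2(\R^n)$.
\item The function $u$ solves the Cauchy problem for (\ref{eq:Bur}) in the entropy sense.
\item The entropy $\bar\eta(s)=s^2/2$ and its flux $\bar q$ satisfy
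$$\partial_t\bar\eta(u)+{\rm div}_y\bar q(u)\le0\qquad\hbox{in }{\cal D}'((0,\infty)\times\R^n).$$
If $u_0\in L^1\cap L^2(\R^n)$, they satisfy (\ref{eq:ent}) too.
\item If $u_0\in L^1\cap L^d(\R^n)$, then
\begin{equation}\label{eq:Str}
\left(\int_0^\infty\!\!\int_{\R^n}|u|^{\frac{d^2}{d-1}}dy\,dt\right)^{\frac{d-1}d}\le c_d\left(\int_{\R^n}|u_0|^ddy\right)^{\frac12}\left(\int_{\R^n}|u_0|\,dy\right)^{\frac12}.
\end{equation}
More precisely, whenever the right-hand side below is finite,
\begin{equation}\label{eq:Str2}
\left(\int_0^\infty\!\!\int_{\R^n}|u|^{\frac{d^2}{d-1}}dy\,dt\right)^{\frac{d-1}d}\le c_d\int_{\R^n}|u_0|^{\frac{d+1}2}dy.
\end{equation}
\end{enumerate}
\end{thm}

The four estimates follow from a single one: for $u_0\in L^1\cap L^\infty(\R^n)$, $\ell\ge0$ and $h>0$,
\begin{equation}\label{eq:level}
\big|\{(t,y):t>0,\ u(t,y)>\ell+h\}\big|\le\frac{c_d}{h^\sigma}\,\|(u_0-\ell)_+\|_1^{d/n},\qquad\sigma:=\frac d2+\frac dn\,.
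\end{equation}

\paragraph{Comments.}
\begin{itemize}
\item The bound (\ref{eq:sup}) was a question in \cite{Ser}, answered in \cite{Sil2,SS}. The inequality (\ref{eq:Str2}) sharpens Serre's (\ref{eq:Str}), which it implies by Cauchy--Schwarz.
\item In \cite{Ser}, the second point reads $u^k\in L^1_{\rm loc}(\R_+\times\R^n)$ for $k\le d+1$. For the last exponent $k=d+1$, one must understand $\R_+$ as the open half-line. The assertion is false otherwise, as our final remark shows.
\item The third point does require the flux to be integrable up to $t=0$. This follows neither from (\ref{eq:Str}), which needs $u_0\in L^d$, nor from the decay, which gives $\|u(t)\|_d^d=O(t^{-n^2\mu})$ with $n^2\mu\ge1$ when $n\ge2$. A direct argument is given in Section \ref{ss:ent}.
\item Several devices are borrowed. The change of variables in Section \ref{ss:two} combines the scaling of \cite{Sil1,Ser} with the shift of \cite{SS}, and the iteration in Section \ref{ss:dec} follows \cite{SS}. Inverting the Laplacian to study a nearly scalar tensor with controlled divergence is familiar in geometric measure theory; see W.~Allard \cite{All}, G.~De Philippis \& F.~Rindler \cite{DR}, and A.~Arroyo-Rabasa et al.\ \cite{ADHRS}. The layer is removed by K.-O.~Widman's hole-filling trick \cite{Wid}, followed by an absorption in the manner of M.~Giaquinta \& E.~Giusti \cite{GG}. Our contribution is to see that truncated entropies bring the Burgers equation within reach of this linear argument.
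\end{itemize}

\section{Proof of Estimate (\protect\ref{eq:level})}\label{s:level}

Let $u_0\in L^1\cap L^\infty(\R^n)$, of arbitrary sign. We work in a slab $Q=(0,\tau)\times\R^n$ with $\tau$ finite, and we set, for $\ell\ge0$,
$$E(\ell)=\int_{\R^n}(u_0-\ell)_+\,dy,\qquad V(\ell)=|\{x\in Q:u(x)>\ell\}|.$$
Constants being solutions, (\ref{eq:contr}) gives $\int_Q(u-\ell)_+\,dx\le\tau E(\ell)$. In particular
\begin{equation}\label{eq:Cheb}
V(\ell+h)\le\frac\tau h\,E(\ell)<\infty,\qquad\forall h>0.
\end{equation}

\subsection{Two elementary inequalities}

The first one expresses that the entropy dissipated cannot exceed the entropy initially present. The entropy $(s-\ell)_+$ and its flux form the vector
$$Z_\ell(s)=F(\max(s,\ell))-F(\ell).$$

\begin{lemma}\label{l:ent}
If $\ell\ge0$, and if $\psi\in C^\infty(\R^d)$ is bounded together with its gradient, then
$$\left|\int_QZ_\ell(u)\cdot\nabla\psi\,dx\right|\le2E(\ell)\,\|\psi\|_\infty.$$
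\end{lemma}

\noindent{\em Proof.} Since $u$ is bounded, $Z_\ell(u)=O((u-\ell)_+)$ is integrable over $Q$. Apply (\ref{eq:ent}) with $\eta(s)=(s-\ell)_+$ and, for $t\ge0$,
$$\phi(t,y)=(\|\psi\|_\infty\pm\psi(t,y))\,\chi(t)\,\zeta(y/R).$$
Here $\chi$ and $\zeta$ are cut-off functions with values in $[0,1]$, equal to $1$ near the origin, and $\chi$ is non-increasing and vanishes for $t\ge\tau$. The term containing $\chi'$ is non-positive and can be dropped. That containing $\nabla\zeta$ is $O(1/R)$. The initial term is at most $2E(\ell)\|\psi\|_\infty$. Letting $R\to\infty$, then $\chi\to\one_{[0,\tau)}$, we obtain $\pm\int_QZ_\ell(u)\cdot\nabla\psi\,dx+2E(\ell)\|\psi\|_\infty\ge0$. \hfill$\Box$

\bigskip

The second one reduces to the isoperimetric inequality when $T=\one_AI_d$.

\begin{lemma}\label{l:iso}
Let $A\subset\R^d$ have finite measure, and let $T\in L^2(\R^d;\R^{d\times d})$. Assume that $|\int T:\nabla X\,dx|\le\Lambda\|X\|_\infty$ for all smooth bounded vector fields $X$ such that $\nabla X\in L^2\cap L^\infty$. Then
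$$|A|\le4\,\|T-\one_AI_d\|_2^2+c_d\,\Lambda^{d/n}.$$
\end{lemma}

\noindent{\em Proof.} Given a test function $\rho$ with $0\le\rho\le1$, let $X$ be the gradient of its Newtonian potential,
$$X=\frac1{|S^{d-1}|}\,\frac x{|x|^d}*\rho,$$
where $|S^{d-1}|$ is the area of the unit sphere. This field is smooth, with bounded gradient, and ${\rm div}\,X=\rho$. The Fourier transform of $\nabla X$ is $|\xi|^{-2}\xi\otimes\xi\,\hat\rho$, whence $\|\nabla X\|_2=\|\rho\|_2$. Splitting the convolution at the radius $r=\|\rho\|_1^{1/d}$, we also find
$$\|X\|_\infty\le r+c_d\,r^{1-d}\|\rho\|_1\le c_d\|\rho\|_1^{1/d}.$$
Therefore
\begin{align*}
\int_A\rho\,dx&=\int T:\nabla X\,dx-\int(T-\one_AI_d):\nabla X\,dx\\
&\le c_d\Lambda\|\rho\|_1^{1/d}+\|T-\one_AI_d\|_2\|\rho\|_2.
\end{align*}
Let $\rho$ tend to $\one_A$ in $L^1$, and thus in $L^2$. We get
$$|A|\le c_d\Lambda|A|^{1/d}+\|T-\one_AI_d\|_2|A|^{1/2}.$$
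One of the two terms on the right is at least $|A|/2$, and the lemma follows. \hfill$\Box$

\subsection{Comparison of two levels}\label{ss:two}

Let $\ell,h>0$. We first bring the levels $\ell$ and $\ell+h$ to $0$ and $1$. Since $F'(s)=(1,s,\ldots,s^n)$, the binomial formula gives $F'(\ell+hs)=PF'(s)$, where $P$ is lower triangular with diagonal $(1,h,\ldots,h^n)$. The map $x\mapsto Px$ leaves $t$ unchanged, so it maps $Q$ onto itself, and its Jacobian is $J=h^{nd/2}$. Define
$$v(x)=\frac{u(Px)-\ell}h\,,\qquad x\in Q.$$
By integration, $Z_{\ell+hb}(\ell+hs)=hPZ_b(s)$. Changing variables and using Lemma \ref{l:ent}, we infer that for every $b\ge0$,
\begin{equation}\label{eq:v}
\left|\int_QZ_b(v)\cdot\nabla\psi\,dx\right|=\frac1{hJ}\left|\int_QZ_{\ell+hb}(u)\cdot\nabla(\psi\circ P^{-1})\,dx\right|\le\frac{2E(\ell)}{hJ}\,\|\psi\|_\infty.
\end{equation}

Now let $M(s)$ be the $d\times d$ matrix whose $i$th row is
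$$Z_0(s)-Z_{i/d}(s)=F\big(\min(s_+,i/d)\big),\qquad1\le i\le d.$$
It vanishes for $s\le0$. For $s\ge1$ it equals $M(1)=\big(\frac1j(\frac id)^j\big)_{1\le i,j\le d}$, which is invertible by Vandermonde's formula. We choose
$$T=M(1)^{-1}M(v)\ \hbox{ in }Q,\qquad T=0\ \hbox{ elsewhere},\qquad A=\{x\in Q:v(x)>1\}.$$
Then $|A|=V(\ell+h)/J$. The difference $T-\one_AI_d$ is bounded by $c_d$ and vanishes outside the layer $\{0<v\le1\}$, whose measure is $(V(\ell)-V(\ell+h))/J$. Both measures are finite by (\ref{eq:Cheb}), so $T\in L^2$. Each row of $T$ is a linear combination of $Z_0(v),Z_{1/d}(v),\ldots,Z_1(v)$, with coefficients depending only on $d$. By (\ref{eq:v}), Lemma \ref{l:iso} applies with $\Lambda=c_dE(\ell)/(hJ)$. We multiply its conclusion by $J$ and notice that $J(hJ)^{-d/n}=h^{-\sigma}$:
$$V(\ell+h)\le c_d\big(V(\ell)-V(\ell+h)\big)+c_d\,h^{-\sigma}E(\ell)^{d/n}.$$
Gathering the terms in $V(\ell+h)$, we arrive at
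\begin{equation}\label{eq:hole}
V(\ell+h)\le\theta\,V(\ell)+h^{-\sigma}E(\ell)^{d/n},\qquad\theta:=\frac{c_d}{1+c_d}<1.
\end{equation}

\subsection{Absorption}

Because $\theta$ does not depend on $h$, we may use (\ref{eq:hole}) with thin layers. Fix $\epsilon\in(0,1)$, depending only on $d$, such that $\theta(1-\epsilon)^{-\sigma}<1$. Given $\ell\ge0$, put
$$N=\sup_{h>0}h^\sigma V(\ell+h).$$
This is finite, by (\ref{eq:Cheb}) and because $\sigma>1$ and $u$ is bounded. Apply (\ref{eq:hole}) to the levels $\ell+(1-\epsilon)h$ and $\ell+h$, multiply by $h^\sigma$ and take the supremum. As $E$ is non-increasing, this gives
$$N\le\theta(1-\epsilon)^{-\sigma}N+\epsilon^{-\sigma}E(\ell)^{d/n}.$$
Hence $N\le c_dE(\ell)^{d/n}$. Letting $\tau\to\infty$, we obtain (\ref{eq:level}).

\section{Proof of Theorem \protect\ref{th:main}}\label{s:thm}

Let $u_m$ be the solution with data $\max(-m,\min(u_0,m))$. By contraction, $u_m(t)\to u(t)$ in $L^1(\R^n)$, uniformly in $t$. In view of Fatou's lemma, we may therefore assume $u_0\in L^1\cap L^\infty(\R^n)$ when proving the first and fifth points. It is also enough to estimate $u_+$, because the reflection
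\begin{equation}\label{eq:refl}
u\longmapsto-u(t,-y_1,y_2,\ldots,(-1)^ny_n)
\end{equation}
preserves entropy solutions.

\subsection{The Strichartz inequality}

Set $p=d^2/n=\sigma+d/2$ and $G=\int|u_0|^{1+n/2}dy$. The definition of $E$ and Fubini's theorem give
$$\ell^{n/2}E(\ell)\le G,\qquad\int_0^\infty\ell^{n/2}E(\ell)\,\frac{d\ell}\ell\le\frac4{n(n+2)}\,G.$$
Using (\ref{eq:level}) with $h=\ell$, we deduce
\begin{align*}
\int_0^\infty\!\!\int_{\R^n}u_+^p\,dy\,dt&=p\,2^p\int_0^\infty\ell^p\,|\{u>2\ell\}|\,\frac{d\ell}\ell\\
&\le c_d\int_0^\infty\left(\ell^{n/2}E(\ell)\right)^{1+\frac1n}\frac{d\ell}\ell\le c_d\,G^{d/n}.
\end{align*}
This proves (\ref{eq:Str2}), and with it (\ref{eq:Str}).

\subsection{The decay estimates}\label{ss:dec}

By (\ref{eq:contr}), the quantity $E(\ell,t)=\int(u(t,y)-\ell)_+\,dy$ is non-increasing in both arguments. Apply (\ref{eq:level}) to the solution that starts from $u(t)$, and integrate with respect to the gap over $(h,\infty)$. For $s,h>0$, we get
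$$s\,E(\ell+h,t+s)\le\int_t^\infty E(\ell+h,t')\,dt'\le c_d\,h^{1-\sigma}E(\ell,t)^{1+\frac1n}.$$
Given $t,B>0$, the numbers $e_j=E\big((1-2^{-j})B,(1-2^{-j})t\big)$ thus satisfy
$$e_0\le\|u_0\|_1,\qquad e_{j+1}\le C\,2^{\sigma j}\,t^{-1}B^{1-\sigma}e_j^{1+\frac1n},$$
where $C$ depends only on $d$. Leaving aside the case $u_0=0$, we define $B$ by
$$C\,t^{-1}B^{1-\sigma}\|u_0\|_1^{1/n}=2^{-n\sigma}.$$
Then $e_j\le2^{-n\sigma j}\|u_0\|_1$ by induction. Since $E(B,t)\le e_j$ for all $j$, we conclude that $u(t)\le B$ almost everywhere. This is (\ref{eq:sup}), because $n(\sigma-1)=1+nd/2=1/\mu$.

Finally, $\|u(t)\|_p\le\|u_0\|_1^{1/p}\|u(t)\|_\infty^{1-1/p}$ gives (\ref{eq:decay}). Indeed, the exponents $\frac1p+\mu(1-\frac1p)$ and $n\mu(1-\frac1p)$ equal $\gamma$ and $\delta$ when $p=d^2/n$.

\subsection{The entropy inequalities}\label{ss:ent}

We return to an arbitrary $u_0\in L^1(\R^n)$, and look for a function that dominates the sequence $u_m$. The solutions $w_m$ with data $\min((u_0)_+,m)$ increase to $w(t)=S_t((u_0)_+)$, and $(u_m)_+\le w_m\le w$ by comparison. Apply Lemma \ref{l:ent} to $w_m$ with $\psi=\arctan y_n$. By monotone convergence as $\tau,m\to\infty$,
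$$\int_0^\infty\!\!\int_{\R^n}\frac{(w^d-\ell^d)_+}{1+y_n^2}\,dy\,dt\le\pi d\int_{\R^n}(u_0-\ell)_+\,dy,\qquad\forall\ell\ge0.$$
The choice $\ell=0$ shows that $w\in L^d_{\rm loc}([0,\infty)\times\R^n)$. If $u_0\in L^2$, an integration over $\ell\in(0,\infty)$ shows that $w\in L^{d+1}_{\rm loc}([0,\infty)\times\R^n)$. In every case $w$ is locally bounded in $\{t>0\}$, by (\ref{eq:sup}). Thanks to (\ref{eq:refl}), the negative parts of the $u_m$ have a majorant with the same properties.

Along a subsequence, $u_m\to u$ almost everywhere. By dominated convergence, $u_m^k\to u^k$ in $L^1_{\rm loc}$ in each of the cases listed in the second point, which is therefore proved. The fluxes of the entropies $\pm s$ and $|s-a|$ are continuous and $O(1+|s|^d)$, so we may pass to the limit in (\ref{eq:ent}) for these entropies. This is the third point. The pair $(\bar\eta,\bar q)$ is $O(1+|s|^{d+1})$. The same passage to the limit is thus valid for it when $\phi$ is supported in $\{t>0\}$, and for every $\phi\in{\cal D}^+(\R^d)$ when $u_0\in L^2$. This is the fourth point, and the proof of Theorem \ref{th:main} is complete.

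\paragraph{Remark.} For merely integrable data, $u^{d+1}$ need not be integrable over $K=[0,1]\times[-2,2]^n$. To see this, we first exhibit bounded solutions $U_\lambda\ge0$, $\lambda\ge1$, whose mass does not depend on $\lambda$, and for which $I(\lambda):=\int_KU_\lambda^{d+1}dx$ tends to infinity with $\lambda$.

If $n=1$, take the N-wave equal to $y/(t+\lambda^{-1})$ for $0<y<\sqrt{t+\lambda^{-1}}$ and to $0$ elsewhere. Its mass is $\frac12$, and $I(\lambda)=\frac14\log(1+\lambda)$.

If $n\ge2$, take the data $\lambda\one_{2D}$, of mass $4^n$, where $D=[-\lambda^{-1},\lambda^{-1}]\times[-1,1]^{n-1}$. The speed of propagation in the direction $y_j$ is at most $\lambda^j$. Hence $U_\lambda=\lambda$ in $(0,c_d\lambda^{-n})\times D$, and $I(\lambda)\ge c_d\lambda$.

Now choose $\lambda_j$ such that $2^{-jd}I(\lambda_j)\ge j$, and form the integrable data $u_0(y)=\sum_{j\ge1}U_{\lambda_j}(0,2^jy)$. By comparison, $u(x)\ge U_{\lambda_j}(2^jx)$. Thus $\int_Ku^{d+1}dx\ge j$ for every $j$.

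\end{document}
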